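\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[A short proof for SPDEs with subordinate Brownian noises]{A short proof of local well-posedness for renormalized heat and wave equations with subordinate cylindrical Brownian noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagoji proved that the renormalized quadratic heat equation, and the renormalized wave equation of any degree $k\ge2$, are locally well-posed on $\T^2$ when the noise is the time derivative of a subordinate cylindrical Brownian motion. We derive both theorems, in their full ranges of parameters, from one short argument. The equation is first solved in a space which is only $L^k$ in time. For this, the $j$th Wick power needs to be only $L^{k/j}$ in time, so it can be constructed at each fixed time, as the limit of a martingale. Time-continuity of the solution is read off afterwards from the Duhamel formula. The proof needs no estimate on time increments, no rate of convergence, no lattice convolution sums and no Strichartz estimates.
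\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the stochastic nonlinear heat equation
\begin{equation}\label{nlh}
\partial_t u-\Delta u=\pm u^k+\partial_tW_L,\qquad u(0)=u_0,
\end{equation}
and the stochastic nonlinear wave equation
\begin{equation}\label{nlw}
\partial_t^2 u-\Delta u=\pm u^k+\partial_tW_L,\qquad (u(0),\partial_tu(0))=(u_0,u_1),
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$, with an integer $k\ge2$. Here $W_L(t)=W(L(t))$, where $W$ is a cylindrical Brownian motion and $L$ is an independent nondecreasing c\`adl\`ag process. The solutions are distributions in space, so the power $u^k$ has to be renormalized.

For $L(t)=t$, the local theory is due to Da Prato and Debussche \cite{DPD} for the heat equation and to Gubinelli, Koch and Oh \cite{GKO} for the wave equation. Nagoji \cite{N} observed that Wick renormalization remains available for general $L$, because the noise is Gaussian once $L$ is fixed. That paper solves \eqref{nlh} for $k=2$ and \eqref{nlw} for all $k$; see also \cite{N2}. It treats the two equations separately. Both constructions of the Wick powers estimate differences of truncations by $k$-fold lattice sums and use the Borel--Cantelli lemma. The wave case also needs time increments and Kolmogorov's theorem, and its deterministic part is quoted from \cite{GKO}. We shorten the proof in two ways.

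The first is the choice of the space for the fixed point argument. We work in $L^k_tV$, where $V$ is a Besov space of positive regularity. By H\"older's inequality, the nonlinearity is then integrable in time as soon as the $j$th Wick power is $L^{k/j}$ in time. One product estimate and one contraction serve both equations. For the wave equation with $L(t)=t$, it is already known that Strichartz estimates can be avoided: Gubinelli, Koch, Oh and Tolomeo \cite[Proposition 4.1]{GKOT} use Sobolev's inequality and fractional product estimates. That is the closest deterministic argument we know.

The second is that, since no time-continuity is asked of the Wick powers, we may freeze $t$ as well as $L$. What remains is a Gaussian Fourier series with some sequence of variances $a(t)=(a_l(t))_{l\in\Z^2}$. Its truncated Wick powers form a martingale, so a uniform bound already gives almost sure convergence. The probabilistic part of both theorems thus reduces to the single condition
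\begin{equation}\label{key}
\int_0^1\|a(t)\|_{\ell^r}^{k/2}\,dt<\infty\qquad\text{for all }1<r<\infty .
\end{equation}
The ingredients of this step have been used before. Oh, Okamoto, Pocovnicu and Tzvetkov \cite{OOPT} control Wick powers by an $\ell^r$-norm of the variances. They use iterated Young inequalities and a Kolmogorov-type argument, where we use the Hausdorff--Young and Doob inequalities. Martingale approximation is classical for Wick exponentials \cite{K}, and it is applied to Wick polynomials in \cite{H}, for example. Our contribution is the reduction of both theorems to \eqref{key}, which lets these tools replace all the longer computations.

\subsection{Strategy and main result}
We treat the equations together. Let $S(t)$ be the Fourier multiplier with symbol $S_l(t)$, and let $w$ be the free evolution of the initial data:
\[
\begin{array}{lll}
\text{heat:}& S_l(t)=e^{-t|l|^2},& w(t)=S(t)u_0,\\[4pt]
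\text{wave:}& S_l(t)=\dfrac{\sin(t|l|)}{|l|},\quad S_0(t)=t,\quad& w(t)=\cos(t|\nabla|)u_0+S(t)u_1 .
\end{array}
\]
Let $P_N$ be the projection onto the frequencies $|l|\le N$, and put
\begin{equation}\label{XN}
X_N(t)=\int_0^tS(t-\tau)P_N\,dW_L(\tau),\qquad X_N^{\Diamond j}(t)=H_j\big(X_N(t);c_N(t)\big).
\end{equation}
Here $H_j$ is the Hermite polynomial and $c_N(t)$ is the variance of $X_N(t,x)$ for fixed $L$. The Wick powers $X^{\Diamond j}$ are the almost sure limits of $X_N^{\Diamond j}$, which we construct in Proposition \ref{wick}. We set $X^{\Diamond0}=1$, and we write $X=X^{\Diamond1}$ as $\Phi$ in the heat case and as $\Psi$ in the wave case. As in \cite{DPD,GKO,N}, a mild solution of the renormalized equation is $u=X+v$, where
\begin{equation}\label{mild}
v(t)=w(t)\pm\sum_{j=0}^k\binom kj\int_0^tS(t-\tau)\big[v(\tau)^{k-j}X^{\Diamond j}(\tau)\big]\,d\tau .
\end{equation}

\begin{thm}\label{heat}
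Consider the heat equation with $k=2$. The following holds $\PP$-almost surely. For all $2\le\gamma<\infty$, $0<\delta<\frac2\gamma$ and $u_0\in B^0_{\infty,\infty}(\T^2)$, there is a random time $T>0$ such that \eqref{mild} has exactly one solution in
\[
L^\gamma\big([0,T];B^{2/\gamma-\delta}_{\infty,\infty}(\T^2)\big)\cap C\big([0,T];B^{-\delta}_{\infty,\infty}(\T^2)\big).
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{N}, which assumes $\frac2{1-\epsilon}<\gamma<\frac2\epsilon$ and $0<\delta<\frac2\gamma-\epsilon$ for some $0<\epsilon<\frac12$, and takes $u_0$ in the smaller space $B^{2/\gamma-\delta}_{\infty,\infty}(\T^2)$.
\end{rem}

\begin{thm}\label{wave}
Consider the wave equation with $k\ge2$. The following holds $\PP$-almost surely. For all $0<\epsilon<\frac1k$ and $(u_0,u_1)\in H^{1-\epsilon}(\T^2)\times H^{-\epsilon}(\T^2)$, there is a random time $T>0$ such that \eqref{mild} has exactly one solution in
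\[
C\big([0,T];H^{1-\epsilon}(\T^2)\big)\cap C^1\big([0,T];H^{-\epsilon}(\T^2)\big).
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.3]{N}, which assumes $0<\epsilon<\frac1{2(k-1)}$, because $\frac1{2(k-1)}\le\frac1k$.
\end{rem}

\begin{rem}
The Wick powers of \cite{N} are almost sure limits of the same sequences \eqref{XN}. They therefore agree with ours for almost every $t$, and \eqref{mild} is the same equation. It is also shown in \cite{N} that $\Psi^{\Diamond j}$ is continuous in time. The theorems do not need this fact, and we do not reprove it.
\end{rem}

Section 2 lists the standard facts that we quote and proves the product estimate. Section 3 defines the noise and computes the variances $a_l(t)$. Section 4 verifies \eqref{key} and constructs the Wick powers. Section 5 contains the contraction argument and the proofs of the two theorems.

\subsection{Notations}
\begin{enumerate}
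\item $e_l(x)=e^{\sqrt{-1}\,l\cdot x}$ for $l\in\Z^2$. We omit $\T^2$ from the names of function spaces.
\item $A\lesssim B$ means $A\le CB$, where $C$ depends only on $k$ and on the exponents involved.
\item All times lie in $[0,1]$. Vector-valued $L^p$-spaces are Bochner spaces, and $k/0=\infty$.
\end{enumerate}

\section{Preliminary}

\subsection{Function spaces}
Fix a smooth radial function $\chi$ on $\R^2$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $\Delta_0$ be the Fourier multiplier with symbol $\chi(l)$. For $m\ge1$, let $\Delta_m$ have the symbol $\chi(2^{-m}l)-\chi(2^{1-m}l)$, which is supported in $2^{m-1}\le|l|\le2^{m+1}$. The Besov spaces that we need are given by
\[
\|f\|_{B^s_{p,\infty}}=\sup_{m\ge0}2^{ms}\|\Delta_mf\|_{L^p},\qquad \cC^s=B^s_{\infty,\infty}.
\]
We have $H^s\subset B^s_{2,\infty}\subset H^{s'}$ for $s'<s$. We quote Bernstein's inequality and the smoothing property of the heat semigroup (see \cite[Section 2.1]{BCD}, and \cite[Appendix A]{GIP} for the torus):
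\begin{gather}
\|\Delta_mf\|_{L^{q}}\lesssim2^{2m(\frac1p-\frac1q)}\|\Delta_mf\|_{L^{p}},\qquad \|\Delta_mf\|_{L^p}\lesssim\|f\|_{L^p}\qquad(1\le p\le q\le\infty),\label{bern}\\
\|e^{t\Delta}f\|_{\cC^{s+2\theta}}\lesssim t^{-\theta}\|f\|_{\cC^s}\qquad(s\in\R,\ \theta\ge0,\ 0<t\le1).\label{smooth}
\end{gather}

The next lemma is a special case of the usual product rule in Besov spaces \cite[Section 2.8]{BCD}. In this form it has a direct proof.

\begin{lemm}[Product estimate]\label{prod}
Let $0<\alpha<\sigma$ and $1\le q\le\infty$, and put
\begin{equation}\label{VY}
V=B^\sigma_{kq,\infty},\qquad Y=B^{-\alpha}_{q,\infty}.
\end{equation}
For $0\le n\le k$, $v_1,\dots,v_n\in V$ and $\Xi\in\cC^{-\alpha}$, the series
\[
v_1\cdots v_n\,\Xi\coloneqq\sum_{m_1,\dots,m_n\ge0}(\Delta_{m_1}v_1)\cdots(\Delta_{m_n}v_n)\,\Xi
\]
converges absolutely in $Y$, and
\[
\|v_1\cdots v_n\,\Xi\|_Y\lesssim\|v_1\|_V\cdots\|v_n\|_V\|\Xi\|_{\cC^{-\alpha}}.
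\]
\end{lemm}
\begin{proof}
We may assume that all norms on the right equal $1$. Let $g=\prod_i\Delta_{m_i}v_i$ and $\mu=\sum_im_i$. H\"older's inequality gives $\|g\|_{L^q}\lesssim2^{-\sigma\mu}$. The frequencies of $g$ are at most $2k\,2^\mu$, so $\Delta_m(g\Delta_i\Xi)=0$ unless $2^i\le4(k+1)2^{m+\mu}$. Therefore
\[
\|\Delta_m(g\,\Xi)\|_{L^q}\lesssim\|g\|_{L^q}\sum_{2^i\le4(k+1)2^{m+\mu}}2^{\alpha i}\lesssim2^{\alpha m}\,2^{-(\sigma-\alpha)\mu}.
\]
Thus $\|g\,\Xi\|_Y\lesssim2^{-(\sigma-\alpha)\mu}$, which is summable over $m_1,\dots,m_n$.
\end{proof}

This product is the usual one. Indeed, by the lemma with a slightly smaller $\sigma$ and a slightly larger $\alpha$, it is the limit of the pointwise products of the Littlewood--Paley partial sums of the factors.

\subsection{Probabilistic tools}
The Hermite polynomials are defined by $e^{zx-z^2c/2}=\sum_{j\ge0}\frac{z^j}{j!}H_j(x;c)$. Let $\xi,\eta$ be centered and jointly Gaussian. Comparing coefficients in the formula for Gaussian exponential moments, we get
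\begin{align}
\E\big[H_j(x+\eta;c+\E\eta^2)\big]&=H_j(x;c)\qquad(x\in\R,\ c\ge0),\label{mart}\\
\E\big[H_j(\xi;\E\xi^2)\,H_j(\eta;\E\eta^2)\big]&=j!\,(\E[\xi\eta])^j.\label{cov}
\end{align}
We quote two classical results, for $2\le p<\infty$.
\begin{enumerate}
\item (Hypercontractivity, \cite[Theorem 5.10]{J}.) If $Z$ is a polynomial of degree at most $j$ in jointly Gaussian variables, then $\|Z\|_{L^p(\Omega)}\le C_{j,p}\|Z\|_{L^2(\Omega)}$.
\item (Doob.) Let $(M_N)$ be an $L^p$-bounded martingale in a finite-dimensional normed space. Then $M_N$ converges almost surely, and $\E\sup_N\|M_N\|^p\le(\frac p{p-1})^p\sup_N\E\|M_N\|^p$.
\end{enumerate}

\section{Subordinate cylindrical Brownian motion}

\subsection{Definition}
The setting is that of \cite{N}. On $(\Omega_1,\PP_1)$, let $(\beta^l)_{l\in\Z^2}$ be standard complex Brownian motions, independent except for the relation $\overline{\beta^l}=\beta^{-l}$, with $\E_1|\beta^l(t)|^2=t$. Here $\E_1$ is the expectation under $\PP_1$. On $(\Omega_2,\PP_2)$, let $L$ be any process with nondecreasing c\`adl\`ag paths and $L(0)=0$. We work under $\PP=\PP_1\otimes\PP_2$ and set
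\[
W_L(t)=\frac1{2\pi}\sum_{l\in\Z^2}\beta^l(L(t))\,e_l .
\]

\subsection{Stochastic integral}
Only smooth integrands occur in \eqref{XN}. Let $f\in C^1([0,t];\R)$ and $b=\beta^l\circ L$. Since $b$ is c\`adl\`ag and $b(0)=0$, summation by parts shows that, as the mesh of the partition $(t_i)$ of $[0,t]$ tends to $0$,
\begin{equation}\label{parts}
\sum_if(t_{i-1})\big(b(t_i)-b(t_{i-1})\big)\longrightarrow f(t)b(t)-\int_0^tf'(\tau)b(\tau)\,d\tau\eqqcolon\int_0^tf\,db .
\end{equation}
For fixed $\omega_2$, the sum on the left is a centered Gaussian variable with variance $\sum_if(t_{i-1})^2(L(t_i)-L(t_{i-1}))$. Hence the limit is a centered Gaussian variable with variance $\int_{(0,t]}f^2\,dL$.

It follows that, for fixed $(t,\omega_2)$, the field $X_N(t)$ is a real centered Gaussian trigonometric polynomial, and $X_{N+1}(t)-X_N(t)$ is independent of $\mathcal F_N=\sigma(\beta^l:|l|\le N)$. Its covariance is $\E_1[X_N(t,x)X_N(t,y)]=Q_N(x-y)$, where
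\begin{equation}\label{al}
Q_N=\sum_{|l|\le N}a_l(t)\,e_l,\qquad a_l(t)=\frac1{(2\pi)^2}\int_{(0,t]}S_l(t-\tau)^2\,dL(\tau).
\end{equation}
In particular, $c_N(t)=\sum_{|l|\le N}a_l(t)$. All these objects are jointly measurable in $(t,\omega_1,\omega_2)$.

\section{Renormalization}
From now on, $k=2$ in the heat case, while $k\ge2$ is arbitrary in the wave case.

\subsection{Lemmas}
\begin{lemm}\label{var}
Condition \eqref{key} holds for every $\omega_2\in\Omega_2$.
\end{lemm}
\begin{proof}
In the wave case, $a_l(t)\lesssim L(1)(1+|l|)^{-2}$, and this sequence is in $\ell^r$ for $r>1$. In the heat case, $\sum_le^{-2rt|l|^2}\lesssim t^{-1}$ for $0<t\le1$. By Minkowski's inequality and Tonelli's theorem,
\[
\int_0^1\|a(t)\|_{\ell^r}\,dt\lesssim\int_{(0,1]}\int_\tau^1(t-\tau)^{-1/r}\,dt\,dL(\tau)\lesssim L(1).\qedhere
\]
\end{proof}

\begin{rem}
This is where the restriction $k=2$ for the heat equation enters. After a jump of $L$ at $\tau<1$, the norm $\|a(t)\|_{\ell^r}$ is at least a positive multiple of $(t-\tau)^{-1/r}$, so \eqref{key} fails for $k\ge3$.
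\end{rem}

\begin{lemm}\label{fixed}
Let $1\le j\le k$, $0<\alpha\le1$, $\frac{k+2}\alpha<p<\infty$ and $r=\frac p{p-1}$. Fix $(t,\omega_2)$ with $A\coloneqq\|a(t)\|_{\ell^r}<\infty$. Then $Z_N\coloneqq X_N^{\Diamond j}(t)$ converges in $\cC^{-\alpha}$ $\PP_1$-almost surely, and
\[
\Big\|\sup_N\|Z_N\|_{\cC^{-\alpha}}\Big\|_{L^p(\Omega_1)}\lesssim A^{j/2}.
\]
\end{lemm}
\begin{proof}
By \eqref{cov}, the covariance of $Z_N$ is $j!\,Q_N(x-y)^j$. Apply $\Delta_m$ in $x$ and in $y$, and set $x=y$. Using \eqref{bern} and then the Hausdorff--Young inequality $\|Q_N\|_{L^p}\lesssim A$, we obtain
\[
\E_1|\Delta_mZ_N(x)|^2=j!\,\big(\Delta_m^2(Q_N^j)\big)(0)\lesssim2^{2mj/p}\|Q_N^j\|_{L^{p/j}}\lesssim2^{2mj/p}A^j .
\]
By \eqref{bern} and hypercontractivity,
\[
\E_1\|\Delta_mZ_N\|_{L^\infty}^p\lesssim2^{2m}\int_{\T^2}\E_1|\Delta_mZ_N(x)|^p\,dx\lesssim2^{m(j+2)}A^{jp/2}.
\]
By \eqref{mart}, $(Z_N(x))_N$ is an $(\mathcal F_N)$-martingale for each $x$. So $(\Delta_mZ_N)_N$ is an $L^p$-bounded martingale in the finite-dimensional range of $\Delta_m$. By Doob's theorem it converges almost surely, and
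\[
G\coloneqq\sum_{m\ge0}2^{-\alpha m}\sup_N\|\Delta_mZ_N\|_{L^\infty}\quad\text{satisfies}\quad
\|G\|_{L^p(\Omega_1)}\lesssim\sum_{m\ge0}2^{-m(\alpha-\frac{j+2}p)}A^{j/2}\lesssim A^{j/2}.
\]
Clearly $\sup_N\|Z_N\|_{\cC^{-\alpha}}\le G$. If every block converges and $G<\infty$, then dominated convergence in the sum over $m$ shows that $(Z_N)$ is a Cauchy sequence in $\cC^{-\alpha}$.
\end{proof}

\subsection{Convergence of the renormalized powers}
\begin{prop}\label{wick}
$\PP$-almost surely, for all $1\le j\le k$ and $\alpha>0$, the sequence $X_N^{\Diamond j}$ converges in $L^{k/j}([0,1];\cC^{-\alpha})$. We denote the limit by $X^{\Diamond j}$.
\end{prop}
\begin{proof}
It suffices to consider $\alpha=1,\frac12,\frac13,\dots$ one at a time and, by Fubini's theorem, to fix $\omega_2$. Take $p$ and $r$ as in Lemma \ref{fixed}. That lemma applies for almost every $t$, by Lemma \ref{var}. Since $k/j\le p$, it gives
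\[
\E_1\int_0^1\sup_N\|X_N^{\Diamond j}(t)\|_{\cC^{-\alpha}}^{k/j}\,dt\lesssim\int_0^1\|a(t)\|_{\ell^r}^{k/2}\,dt<\infty .
\]
By Fubini's theorem again, $\PP_1$-almost surely, $X_N^{\Diamond j}(t)$ converges in $\cC^{-\alpha}$ for almost every $t$ and is dominated by a function in $L^{k/j}([0,1])$. The dominated convergence theorem completes the proof.
\end{proof}

\section{Construction of the local solutions}
Fix $\omega$ in the event of Proposition \ref{wick}. This event does not depend on the exponents or on the initial data, and the rest of the proof is deterministic. Write \eqref{mild} as $v=w+\cI F(v)$, where
\[
\cI f(t)=\int_0^tS(t-\tau)f(\tau)\,d\tau,\qquad F(v)=\pm\sum_{j=0}^k\binom kjv^{k-j}X^{\Diamond j}.
\]
For each equation we shall choose $V$ and $Y$ as in \eqref{VY} such that, for some $0\le\theta<\frac1k$,
\begin{equation}\label{S}
S(t):Y\to V\ \text{ is strongly continuous in }t\in(0,1]\quad\text{and}\quad\|S(t)f\|_V\lesssim t^{-\theta}\|f\|_Y .
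\end{equation}
Minkowski's inequality then gives, for $1\le\gamma<\infty$ with $\gamma\theta<1$,
\begin{equation}\label{duh}
\|\cI f\|_{L^\gamma([0,T];V)}\le C\,T^{1/\gamma-\theta}\|f\|_{L^1([0,T];Y)}.
\end{equation}

\begin{prop}\label{fp}
Assume \eqref{S} and $w\in L^k([0,1];V)$. Then there is $T\in(0,1]$, measurable in $\omega$, such that \eqref{mild} has exactly one solution $v\in L^k([0,T];V)$. Moreover, $F(v)\in L^1([0,T];Y)$.
\end{prop}
\begin{proof}
Let $J\subset[0,1]$ be an interval, and let $v,\tilde v$ have norm at most $R$ in $L^k(J;V)$. By Lemma \ref{prod} and H\"older's inequality in time, with $\frac{k-j}k+\frac jk=1$,
\begin{equation}\label{lip}
\|F(v)\|_{L^1(J;Y)}\le K_R,\qquad\|F(v)-F(\tilde v)\|_{L^1(J;Y)}\le K_R\|v-\tilde v\|_{L^k(J;V)},
\end{equation}
where
\[
K_R=C'(1+R)^k\sum_{j=0}^k\|X^{\Diamond j}\|_{L^{k/j}([0,1];\cC^{-\alpha})}<\infty .
\]
Take $R=\|w\|_{L^k([0,1];V)}+1$, and let $T$ be the largest number in $(0,1]$ with $CK_RT^{1/k-\theta}\le\frac12$. By \eqref{lip} and \eqref{duh} with $\gamma=k$, the map $v\mapsto w+\cI F(v)$ is a contraction of the closed ball of radius $R$ in $L^k([0,T];V)$. This gives a solution.

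Now let $v,\tilde v$ be any two solutions in $L^k([0,T];V)$, with norms at most $R'$. Choose $\eta>0$ with $CK_{R'}\eta^{1/k-\theta}\le\frac12$. If $v=\tilde v$ almost everywhere on $[0,t_0]$, then \eqref{duh} and \eqref{lip} on $J=[t_0,t_0+\eta]\cap[0,T]$ give
\[
\|v-\tilde v\|_{L^k(J;V)}\le\tfrac12\|v-\tilde v\|_{L^k(J;V)}.
\]
Starting from $t_0=0$, we obtain $v=\tilde v$ on $[0,T]$ in finitely many steps.
\end{proof}

\subsection{Local well-posedness of the stochastic nonlinear heat equations}
\begin{proof}[Proof of Theorem \ref{heat}]
Take $q=\infty$, $\sigma=\frac2\gamma-\delta$ and $0<\alpha<\min(\sigma,\delta)$, so that $V=\cC^\sigma$ and $Y=\cC^{-\alpha}$. Let $f\in Y$. Each block $\Delta_me^{t\Delta}f$ is continuous in $t$, so $e^{t\Delta}f$ is continuous in $\cC^s$ on any interval where it is bounded in some $\cC^{s'}$ with $s'>s$. Hence \eqref{smooth} has two consequences. First, \eqref{S} holds with
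\[
\theta=\frac{\sigma+\alpha}2<\frac1\gamma\le\frac12 .
\]
Second, $t\mapsto e^{t\Delta}f$ is continuous from $[0,1]$ to $\cC^{-\delta}$, with norm $\lesssim\|f\|_Y$.

Since $u_0\in Y$, we get $w\in L^\gamma([0,1];V)\cap C([0,1];\cC^{-\delta})$. Proposition \ref{fp} gives a solution $v$ with $F(v)\in L^1([0,T];Y)$. Then $\cI F(v)$ lies in $L^\gamma([0,T];V)$ by \eqref{duh}, and in $C([0,T];\cC^{-\delta})$ by dominated convergence. So $v$ belongs to the stated class. That class is contained in $L^2([0,T];V)$, where the solution is unique.
\end{proof}

\subsection{Local well-posedness of the stochastic nonlinear wave equations}
\begin{proof}[Proof of Theorem \ref{wave}]
Take $q=2$, $\sigma=\frac1k-\epsilon$ and $0<\alpha<\min(\sigma,\epsilon)$. By \eqref{bern},
\[
H^{1-\epsilon}\subset B^{1/k-\epsilon}_{2k,\infty}=V,\qquad\text{and also}\qquad Y=B^{-\alpha}_{2,\infty}\subset H^{-\epsilon}.
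\]
Since $|S_l(t)|\lesssim(1+|l|)^{-1}$, the operators $S(t):H^{-\epsilon}\to H^{1-\epsilon}$ are uniformly bounded and strongly continuous on $[0,1]$. So \eqref{S} holds with $\theta=0$. Also $w\in C([0,1];H^{1-\epsilon})\cap C^1([0,1];H^{-\epsilon})$.

Proposition \ref{fp} gives a solution $v$ with $f\coloneqq F(v)\in L^1([0,T];H^{-\epsilon})$. By dominated convergence,
\[
\cI f\in C([0,T];H^{1-\epsilon}),\qquad g(t)\coloneqq\int_0^t\cos((t-\tau)|\nabla|)f(\tau)\,d\tau\in C([0,T];H^{-\epsilon}).
\]
Fubini's theorem, applied to each Fourier coefficient, gives $\cI f(t)=\int_0^tg(\tau)\,d\tau$. So $v$ belongs to the stated class. That class is contained in $L^k([0,T];V)$, where the solution is unique.
\end{proof}

\end{document}
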